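\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The semilinear fractional diffusive equation]{A third critical exponent and the sharp lifespan for the semilinear fractional diffusive equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two critical exponents are known for the equation
\[ \partial_t^{1+\alpha}u-\Delta u=|u|^p,\qquad t>0,\ x\in\R^n, \]
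where $\partial_t^{1+\alpha}$ is the Caputo derivative and $\alpha\in(0,1)$. One corresponds to an initial velocity $u_1$ with positive mean, the other to $u_1=0$. We show that a nontrivial velocity with zero mean brings in a third exponent, the positive root of
\[ 2\alpha p(p-1)+(1+\alpha)\bigl((n-2)p-n\bigr)=0. \]
For every pair of localized data with $\int u_1\,dx\geq0$, and $p<1+2/(n-2)$ if $n\geq3$, we determine exactly the powers for which small solutions are global, endpoints included. For all the other powers we prove matching upper and lower bounds for the lifespan. Both results follow from a single formula, which expresses the lifespan through the resolvent of the Laplacian applied to the data.
\end{abstract}

\keywords{Caputo derivative, fractional diffusion-wave equation, critical exponents, lifespan, zero-mean data}
\subjclass[2020]{Primary 35R11; Secondary 35A01, 35B33, 35B44}

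\maketitle

\section{Introduction}\label{sec:intro}

We study the lifespan $T_\eps$ of the solution to
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t^{1+\alpha}u-\Delta u=|u|^p, & t>0,\ x\in\R^n,\\
u(0,x)=\eps u_0(x),\\
u_t(0,x)=\eps u_1(x),
\end{cases}
\end{equation}
with $\alpha\in(0,1)$, $\eps>0$ and real-valued data. The time derivative is the Caputo derivative $\partial_t^{1+\alpha}u=J^{1-\alpha}u_{tt}$, where
\[ J^\beta f(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}f(s)\,ds . \]
Throughout the paper,
\begin{equation}\label{eq:range}
1<p<\infty,\qquad\text{and}\qquad p<1+\frac2{n-2}\quad\text{if } n\geq3 .
\end{equation}

D'Abbicco, Ebert and Picon \cite[Theorems 2 and 3]{DEP} proved that small data in $L^1\cap L^p$ generate global solutions if $n\geq2$ and $p\geq\bar p$, or if $u_1=0$ and $p>\tilde p$, where
\[ \bar p=1+\frac2{n-2(1+\alpha)^{-1}},\qquad \tilde p=1+\frac2{n-2+2(1+\alpha)^{-1}} . \]
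We set $\bar p=\infty$ if $n=1$. The exponent $\bar p$ cannot be lowered when $u_1$ has positive mean. This leaves open the case of a nontrivial $u_1$ with zero mean, which lies between the two theorems.

One might expect the threshold $\tilde p$ as soon as enough moments of $u_1$ vanish. We show that, for small $\alpha$, this is false for every nontrivial localized $u_1$ with zero mean. The obstruction is the positive root $p^\sharp$ of
\begin{equation}\label{eq:psharp}
2\alpha p(p-1)+(1+\alpha)\bigl((n-2)p-n\bigr)=0 .
\end{equation}
For $n\geq2$, small solutions with such a velocity are global if and only if $p>\tilde p$ and $p\geq p^\sharp$. This range is strictly larger than $p\geq\bar p$.

\subsection{Earlier work on critical exponents and lifespans}

The nonexistence results which complement \cite{DEP}, for data with a sign, are due to D'Abbicco \cite{DA} and to Zhang and Li \cite{ZL}. The latter paper also proves global existence, and determines the critical exponents for $u_1\equiv0$ and $u_1\not\equiv0$. Bounded domains are considered in \cite{Zh,CCA}. For a Caputo derivative of order less than one, the critical exponent is Fujita's $1+2/n$, and small global solutions exist at the critical power \cite{ZS,CQW2}.

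In that subdiffusive case, Cort\'azar, Quir\'os and Wolanski \cite{CQW1} showed that, for $n\geq3$, suitably normalized linear solutions converge on compact sets to the Newtonian potential of the datum. Fino and Majdoub \cite{FM} recently derived from this slow local decay a second blow-up mechanism, for positive solutions and a nonlinearity with a growing time-dependent coefficient. The same kind of memory effect is responsible for $p^\sharp$.

For equations of integer order, zero-mean data were studied by Fujiwara and Georgiev \cite{FG} (damped waves in one dimension) and by Torebek \cite{To} (the heat equation). There, the cancellation makes the lifespan longer but leaves the critical exponent unchanged. For \eqref{eq:CP}, we are not aware of any earlier sharp result for zero-mean velocities, nor of two-sided lifespan estimates.

Our nonexistence proofs rely on the test function method \cite{MP,KLT}. The idea of using two different test functions, to bound $\iint|u|^p$ from above and from below, comes from the theory of the semilinear wave equation \cite{YZ,ISW}. At $p=\tilde p$ we adapt to a nonlocal operator the integration over scales of Ikeda and Sobajima \cite{IS}.

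\subsection{Results}

\begin{Not}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\ip{f}{g}=\int fg\,dx$ and $p'=p/(p-1)$. We set
\[ \gamma=1+\alpha,\qquad \sigma=\gamma\Bigl(p'-\frac n2\Bigr),\qquad b=\frac\sigma{p'}=\gamma\Bigl(1-\frac n{2p'}\Bigr),\qquad k=(\sigma-1)(p-1). \]
Thus $k-1=p(b-1)$. Condition \eqref{eq:range} means that $\sigma>0$, and then $0<b<\gamma$. The number $\sigma$ decreases with $p$, and
\begin{equation}\label{eq:sigma}
p>\tilde p\iff\sigma<1,\qquad p\geq\bar p\iff\sigma\leq\alpha,\qquad p\geq p^\sharp\iff\sigma\leq\alpha p .
\end{equation}
The class of localized data is $\cD=\{f\in L^p:\ (1+|x|^2)f\in L^1\}$. Implicit constants never depend on $\eps$ or on time.
\end{Not}

Solutions are mild solutions in $C([0,T),L^p)$, as defined in Section~\ref{sec:rep}. Our first result describes completely the powers for which they are global.

\begin{theorem}\label{thm:critical}
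Let $n\geq1$, assume \eqref{eq:range}, and let $u_0,u_1\in\cD$ be not both zero, with $\int u_1\,dx\geq0$. Define
\[ p_1=\begin{cases}
\bar p & \text{if }\int u_1\,dx>0,\\
2+1/\alpha & \text{if } n=1,\ \int u_1\,dx=0\text{ and }\int xu_1\,dx\neq0,\\
p^\sharp & \text{in all other cases with }\int u_1\,dx=0\text{ and } u_1\neq0,\\
1 & \text{if } u_1=0.
\end{cases} \]
If $p>\tilde p$ and $p\geq p_1$, then $T_\eps=\infty$ for all sufficiently small $\eps$. Otherwise, $T_\eps<\infty$ for every $\eps>0$.
\end{theorem}

\begin{remark}\label{rem:order}
By \eqref{eq:sigma}, we always have $p^\sharp<\bar p$, and
\[ p^\sharp>\tilde p\iff\alpha\tilde p<1\iff\alpha<\alpha_n:=\frac{\sqrt{n^2+4}-2}{n}. \]
For instance, if $n=2$ and $\alpha=1/4$, then $\tilde p=9/4$, $p^\sharp=(1+\sqrt{21})/2\approx2.79$ and $\bar p=6$. For $n=1$, the exponent $2+1/\alpha$ exceeds $\tilde p$ exactly when $\alpha<1/3$. In this dimension, Theorems 2 and 3 of \cite{DEP} do not cover any $u_1\neq0$.
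\end{remark}

Theorem~\ref{thm:critical} follows from a quantitative statement. For $f\in L^p$, let
\[ H_f(t)=\bigl\|(t^{-\gamma}-\Delta)^{-1}f\bigr\|_p . \]
We associate to the data the functions
\[ \Lambda(t)=\begin{cases}\|u_0\|_p+\|u_1\|_p, & 0\leq t<1,\\ t^{-\gamma}H_{u_0}(t)+t^{-\alpha}H_{u_1}(t), & t\geq1,\end{cases}\qquad M(t)=\int_0^t\Lambda(s)^p\,ds, \]
and
\begin{equation}\label{eq:N}
\cN(T)=\sup_{0<t\leq T}\ M(t)\,\Bigl(\int_t^{2T}s^{k-1}\,ds\Bigr)^{\frac1{p-1}} .
\end{equation}
The function $\cN$ is nondecreasing. It is finite, since $M(t)=O(t)$ as $t\to0$ and $k>1-p$. Its form is that of Muckenhoupt's condition for the weighted Hardy inequality \cite{Mu}.

\begin{theorem}\label{thm:lifespan}
Let $n\geq1$ and assume \eqref{eq:range}.
\begin{itemize}
\item[(i)] There is $\delta=\delta(n,\alpha,p)>0$ such that, for all $u_0,u_1\in L^p$ and $T\in(0,\infty)$, the inequality $\eps^p\cN(T)\leq\delta$ implies $T_\eps>T$. In particular, if $\cN$ is bounded, then $T_\eps=\infty$ for small $\eps$.
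\item[(ii)] Let $u_0,u_1$ be as in Theorem~\ref{thm:critical}, and suppose that $\cN$ is unbounded. Then $T_\eps<\infty$ for every $\eps>0$, and there is $C>0$ such that, for small $\eps$,
\[ \delta\leq\eps^p\,\cN(T_\eps)\leq C . \]
\end{itemize}
\end{theorem}

The behavior of $\cN$ is determined by the first two moments of the data. For $j=0,1$, set $\theta_j=\infty$ if $u_j=0$. Otherwise, set
\[ \theta_j=p\,(\gamma-j-e_j),\qquad e_j=\begin{cases} b & \text{if }\int u_j\,dx\neq0,\\ \max\{b-\gamma/2,\,0\} & \text{if }\int u_j\,dx=0\text{ and }\int xu_j\,dx\neq0,\\ 0 & \text{if }\int u_j\,dx=0\text{ and }\int xu_j\,dx=0.\end{cases} \]

\begin{corollary}\label{cor:explicit}
Let the data be as in Theorem~\ref{thm:critical}, and let $\theta=\min\{\theta_0,\theta_1\}$. Exclude the case in which $p'=n$, $\int u_1\,dx=0$ and $\int xu_1\,dx\neq0$. For small $\eps$, we have $T_\eps=\infty$ if $\sigma<1$ and $\theta\geq\sigma$. In the remaining cases,
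\begin{align*}
T_\eps&\approx\eps^{-\frac p{\sigma-\theta}} &&\text{if }\theta<\min\{1,\sigma\},\\
T_\eps&\approx\bigl(\eps^p\,|\log\eps|\bigr)^{-\frac1{\sigma-1}} &&\text{if }\theta=1<\sigma,\\
T_\eps&\approx\eps^{-\frac p{\sigma-1}} &&\text{if }\theta>1\text{ and }\sigma>1,\\
\log T_\eps&\approx\eps^{-(p-1)} &&\text{if }\theta=\sigma=1,\\
\log T_\eps&\approx\eps^{-p(p-1)} &&\text{if }\theta>\sigma=1.
\end{align*}
\end{corollary}

The excluded case is still covered by Theorem~\ref{thm:lifespan}; there $H_{u_1}$ carries a logarithm (Lemma~\ref{lem:moments}).

\begin{remark}
The following special cases are worth recording.
\begin{itemize}
\item If $\int u_1\,dx>0$ and $p<\bar p$, then $T_\eps\approx\eps^{-1/(\sigma-\alpha)}$.
\item If $n\geq2$, $u_1\neq0$ has zero mean and $\tilde p\leq p<p^\sharp$, then $T_\eps\approx\eps^{-p/(\sigma-\alpha p)}$.
\item If $u_1=0$ and $p=\tilde p$, then $\log T_\eps\approx\eps^{-p(p-1)}$, whatever the sign of $u_0$.
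\end{itemize}
\end{remark}

Finally, we give decay rates for the global solutions.

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:range} and $p>\tilde p$, and let $\sigma/p\leq\omega\leq1-b$. There are $\delta,C>0$, depending only on $n,\alpha,p,\omega$, with the following property. If $u_0,u_1\in L^p$ and
\[ A:=\sup_{t\geq0}\,(1+t)^\omega\Lambda(t)\leq\delta/\eps, \]
then $T_\eps=\infty$ and $\|u(t)\|_p\leq C\eps A\,(1+t)^{-\omega}$ for all $t\geq0$.
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:resolvent}, $H_f(t)\lesssim t^b\|f\|_1$. Hence the choice $\omega=\alpha-b$, and the choice $\omega=1-b$ when $u_1=0$, give back the existence statements and the $L^p$ decay rates of \cite[Theorems 2 and 3]{DEP}. For $n\geq2$, data in $\cD$ with $\int u_1\,dx=0$, and $p\geq p^\sharp$, Lemma~\ref{lem:moments} allows $\omega=\min\{\alpha,1-b\}$.
\end{remark}

\subsection{Discussion about the exponent $p^\sharp$}

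The following heuristic explains \eqref{eq:psharp}; the proofs do not use it. At each frequency $\xi\neq0$, the linear solution with data $(0,u_1)$ behaves like
\[ \frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,|\xi|^{-2}\,\hat u_1(\xi)\qquad\text{as }t\to\infty . \]
No cancellation in $u_1$ removes this term, so the nonlinearity is a positive source with mass at least of order $t^{-\alpha p}$. A source with mass $t^{-\theta}$, $\theta<1$, produces a Duhamel term of size $t^{b-\theta}$ in $L^p$, and hence a new source with mass $t^{p(b-\theta)}$. This does not exceed the original one exactly when $\theta\geq\sigma$. Taking $\theta=\alpha p$ gives $p\geq p^\sharp$.

\begin{remark}
In \cite[Section 4.4]{DEP} it is stated that the exponent $\tilde p$ is recovered when $u_1$ is small in $L^\infty$ and in a suitable real Hardy space. That space contains every function in $C_c^\infty$ with enough vanishing moments. By Theorem~\ref{thm:critical}, the statement fails for $\alpha<\alpha_n$ and $\tilde p<p<p^\sharp$. The linear estimate on which it rests requires $\frac n2(1-\frac1q)+\frac{1-\alpha}{1+\alpha}<1$, and for $q=\tilde p$ this is precisely the condition $\alpha>\alpha_n$.
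\end{remark}

\subsection{Representation of the solution}\label{sec:rep}

Let $E_{\gamma,\nu}(z)=\sum_{j\geq0}z^j/\Gamma(\gamma j+\nu)$ be the Mittag-Leffler function. For $\nu\in\{1,2,\gamma\}$, let $S_\nu(t)$ be the Fourier multiplier with symbol $t^{\nu-1}E_{\gamma,\nu}(-t^\gamma|\xi|^2)$. As in \cite{DEP}, a solution to \eqref{eq:CP} on $[0,T)$ is a function $u\in C([0,T),L^p)$ such that
\begin{equation}\label{eq:mild}
u(t)=\eps u^\lin(t)+\int_0^tS_\gamma(t-s)|u(s)|^p\,ds,\qquad u^\lin(t)=S_1(t)u_0+S_2(t)u_1 .
\end{equation}
The lifespan $T_\eps$ is the supremum of the $T$ for which a solution exists.

Fix $\vartheta\in(\pi/2,\pi/\gamma)$. Let $\mathcal L_t$ be the path, oriented upwards, formed by the arc $\{|\lambda|=1/t,\ |\arg\lambda|\leq\vartheta\}$ and the rays $\{|\lambda|\geq1/t,\ \arg\lambda=\pm\vartheta\}$. The Laplace transform of $t^{\nu-1}E_{\gamma,\nu}(-t^\gamma r)$ is $\lambda^{\gamma-\nu}/(\lambda^\gamma+r)$, see \cite{KST}. For $r\geq0$, its singularities lie to the left of $\mathcal L_t$. Therefore
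\begin{equation}\label{eq:contour}
S_\nu(t)=\frac1{2\pi i}\int_{\mathcal L_t}e^{\lambda t}\lambda^{\gamma-\nu}(\lambda^\gamma-\Delta)^{-1}\,d\lambda .
\end{equation}
Contour representations of these operators are classical; see for instance \cite{ZL,Zh}. By scaling, for every $a\in\R$,
\begin{equation}\label{eq:scaling}
\int_{\mathcal L_t}|e^{\lambda t}|\,|\lambda|^a\,|d\lambda|=C_a\,t^{-a-1}.
\end{equation}

\section{Linear estimates}\label{sec:linear}

\subsection{Estimates for the solution operators}

We denote by $h_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}$ the heat kernel, for $\operatorname{Re}s>0$.

\begin{lemma}\label{lem:resolvent}
Let $z\neq0$ with $|\arg z|\leq\gamma\vartheta$. Then $(z-\Delta)^{-1}$ is the convolution with a function $B_z$, and
\[ \|B_z\|_1\lesssim|z|^{-1},\qquad\|B_z\|_p\lesssim|z|^{-b/\gamma}. \]
If $z>0$, then $\|B_z\|_1=z^{-1}$ and $\|\nabla B_z\|_1\lesssim z^{-1/2}$.
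\end{lemma}

\begin{proof}
Write $z=|z|e^{2i\phi}$, with $|\phi|\leq\gamma\vartheta/2<\pi/2$. The number $e^{-i\phi}(z+|\xi|^2)$ has positive real part, so
\[ B_z=e^{-i\phi}\int_0^\infty e^{-s|z|e^{i\phi}}\,h_{se^{-i\phi}}\,ds . \]
We have $\|h_{se^{-i\phi}}\|_1\lesssim1$ and $\|h_{se^{-i\phi}}\|_p\lesssim s^{-n/(2p')}$, where $n/(2p')=1-b/\gamma<1$. Minkowski's inequality gives the first two bounds. For $z>0$, use $h_s>0$, $\|h_s\|_1=1$ and $\|\nabla h_s\|_1\lesssim s^{-1/2}$.
\end{proof}

We will use the resolvent identity in the form
\begin{equation}\label{eq:resid}
(z-\Delta)^{-1}f=\bigl(\mathrm{Id}+(\mu-z)(z-\Delta)^{-1}\bigr)(\mu-\Delta)^{-1}f .
\end{equation}

\begin{proposition}\label{prop:linear}
For $u_0,u_1\in L^p$, $f\in L^1$ and $t>0$,
\[ \|u^\lin(t)\|_p\leq C\Lambda(t),\qquad\|S_\gamma(t)f\|_p\leq Ct^{b-1}\|f\|_1, \]
with $C=C(n,\alpha,p)$. Problem \eqref{eq:CP} has a unique maximal solution, and $T_\eps>0$. If $T_\eps<\infty$, then $\|u(t)\|_p$ is unbounded on $[0,T_\eps)$.
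\end{proposition}

\begin{proof}
By \eqref{eq:contour} and Lemma~\ref{lem:resolvent}, $S_\nu(t)$ is the convolution with $t^{\nu-1-n\gamma/2}G_\nu(t^{-\gamma/2}x)$, where $G_\nu\in L^1\cap L^p$ is radial and $\int G_1\,dx=1$. Young's inequality gives the estimate for $S_\gamma$, and the estimate for $u^\lin$ when $t<1$. It also follows that $u^\lin\in C([0,\infty),L^p)$.

Let $t\geq1$. On $\mathcal L_t$ we have $|\lambda^\gamma|\geq t^{-\gamma}$. So \eqref{eq:resid}, with $z=\lambda^\gamma$ and $\mu=t^{-\gamma}$, gives $\|(\lambda^\gamma-\Delta)^{-1}u_j\|_p\lesssim H_{u_j}(t)$. By \eqref{eq:contour} and \eqref{eq:scaling},
\[ \|S_1(t)u_0\|_p\lesssim t^{-\gamma}H_{u_0}(t),\qquad\|S_2(t)u_1\|_p\lesssim t^{-\alpha}H_{u_1}(t). \]

The map $u\mapsto|u|^p$ is Lipschitz from bounded subsets of $L^p$ to $L^1$, and $t^{b-1}$ is integrable near zero. Local existence and uniqueness then follow from the contraction principle. If $u$ is bounded on a finite interval $[0,T)$, the part of the integral in \eqref{eq:mild} over $s<T$ is continuous in $t\geq0$. Treating it as a forcing term, the same contraction continues $u$ beyond $T$.
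\end{proof}

\subsection{Estimates for $H_f$ and $\Lambda$}

\begin{lemma}\label{lem:doubling}
For $0<s\leq t$, we have $\frac12H_f(s)\leq H_f(t)\leq(t/s)^\gamma H_f(s)$. Moreover,
\begin{equation}\label{eq:doubling}
t\Lambda(t)^p\leq2^{p+1}M(t),\qquad M(2t)\leq2^{p+1}M(t),\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:resid} with $\{z,\mu\}=\{s^{-\gamma},t^{-\gamma}\}$, in both orders, and use $\|B_z\|_1=1/z$. This proves the first claim. Hence $\Lambda(t)\leq(t/s)\Lambda(s)$ for $1\leq s\leq t$. Since $\Lambda(1)\leq\|u_0\|_p+\|u_1\|_p$, we get $\Lambda(t)\leq2\Lambda(s)$ whenever $0<t/2\leq s\leq t$. Both inequalities in \eqref{eq:doubling} follow by integration.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $f\in\cD$, $f\neq0$, and set $m=\int f\,dx$ and $d=\int xf\,dx$. For $t\geq2$,
\[ H_f(t)\approx\begin{cases}
t^b & \text{if } m\neq0,\\
t^{b-\gamma/2} & \text{if } m=0,\ d\neq0\text{ and } p'>n,\\
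(\log t)^{1/p} & \text{if } m=0,\ d\neq0\text{ and } p'=n,\\
1 & \text{otherwise.}
\end{cases} \]
\end{lemma}

\begin{proof}
Let $R=t^{\gamma/2}$, so that $(t^{-\gamma}-\Delta)^{-1}f=\int_0^\infty e^{-s/R^2}h_s*f\,ds$. The part $s\leq1$ has $L^p$ norm at most $\|f\|_p$. By Taylor's formula,
\[ \|h_s*f-mh_s+d\cdot\nabla h_s\|_p\lesssim\||x|^2f\|_1\,\|\nabla^2h_s\|_p\lesssim s^{-1-\frac n{2p'}}, \]
which is integrable on $[1,\infty)$. Thus, up to an error bounded in $L^p$ uniformly in $t$,
\[ (t^{-\gamma}-\Delta)^{-1}f=m\Phi_R-d\cdot\nabla\Phi_R,\qquad\Phi_R=\int_1^\infty e^{-s/R^2}h_s\,ds . \]
The difference $\Phi_R-B_{t^{-\gamma}}$ is bounded in $L^p$, and $\|B_{t^{-\gamma}}\|_p=ct^b$ by scaling. Next,
\[ |d\cdot\nabla\Phi_R(x)|=|d\cdot x|\int_1^\infty e^{-s/R^2}h_s(x)\,\frac{ds}{2s}. \]
The last integral is at most $C(1+|x|)^{-n}e^{-|x|/(2R)}$, because $s/R^2+|x|^2/(8s)\geq|x|/(2R)$. For $1\leq|x|\leq R$ it is at least $c|x|^{-n}$, as we see by restricting to $|x|^2\leq s\leq2|x|^2$. So, for $d\neq0$ and $R\geq2$,
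\[ \|d\cdot\nabla\Phi_R\|_p^p\approx\int_1^Rr^{p(1-n/p')-1}\,dr . \]
Since $R^{1-n/p'}=t^{b-\gamma/2}$ and $b>0$, we have $\|d\cdot\nabla\Phi_R\|_p=o(t^b)$ in all cases. This proves all the upper bounds, and the lower bounds for large $t$ in the first three cases. The remaining lower bounds follow from $H_f(t)\geq H_f(1)/2>0$.
\end{proof}

\section{Proof of the existence results}\label{sec:existence}

In this section, constants do not depend on the data. Set $F(t)=\|u(t)\|_p^p$. By Proposition~\ref{prop:linear},
\begin{equation}\label{eq:volterra}
F(t)^{1/p}\leq C\eps\Lambda(t)+C\int_0^t(t-s)^{b-1}F(s)\,ds,\qquad0\leq t<T_\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lifespan}(i)]
For $0<t\leq T$, define
\[ w(t)=\Bigl(\int_t^{2T}s^{k-1}\,ds\Bigr)^{-\frac1{p-1}} . \]
The hypothesis says that $\eps^pM(t)\leq\delta w(t)$. The function $w$ is increasing, and $(p-1)w'=t^{k-1}w^p$. Also, $w^{1-p}\geq\int_t^{2t}s^{k-1}ds=ct^k$. Hence
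\begin{equation}\label{eq:w}
\int_0^ts^{k-1}w(s)^p\,ds\leq(p-1)w(t),\qquad t^kw(t)^p\leq Cw(t).
\end{equation}
For $0<t<\min\{T,T_\eps\}$, let
\[ Q(t)=\sup_{0<s\leq t}\frac1{w(s)}\Bigl(sF(s)+\int_0^sF(r)\,dr\Bigr). \]
Since $k>1-p$, we have $s/w(s)\to0$ as $s\to0$. So $Q$ is continuous and $Q(0+)=0$. Splitting the integral at $t/2$, we find
\[ \int_0^t(t-s)^{b-1}F(s)\,ds\lesssim t^{b-1}\int_0^{t/2}F(s)\,ds+t^b\sup_{[t/2,t]}F\lesssim t^{b-1}Q(t)w(t). \]
As $p(b-1)=k-1$, inequality \eqref{eq:volterra} becomes
\[ F(t)\lesssim\eps^p\Lambda(t)^p+Q(t)^p\,t^{k-1}w(t)^p . \]
We multiply this by $t$, and we also integrate it over $(0,t)$. By \eqref{eq:doubling} and \eqref{eq:w},
\[ tF(t)+\int_0^tF(s)\,ds\lesssim\eps^pM(t)+Q(t)^pw(t)\leq\bigl(\delta+Q(t)^p\bigr)w(t). \]
Thus $Q\leq C\delta+CQ^p$. If $\delta$ is small, continuity gives $Q\leq2C\delta$, so $F(t)\leq2C\delta w(T)/t$. By Proposition~\ref{prop:linear}, this excludes $T_\eps\leq T$.
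\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We claim that
\[ \int_0^t(t-s)^{b-1}(1+s)^{-p\omega}\,ds\lesssim(1+t)^{-\omega}. \]
This is clear for $t\leq1$. For $t\geq1$, splitting at $t/2$ bounds the integral by a multiple of $t^{b-p\omega}$, $t^{b-1}\log(1+t)$ or $t^{b-1}$, according as $p\omega<1$, $p\omega=1$ or $p\omega>1$. In the first case, $\omega\geq\sigma/p$ gives $b-p\omega\leq-\omega$. In the second, $\sigma<1$ gives $b-1<-1/p=-\omega$. In the third, $b-1\leq-\omega$ by assumption.

By \eqref{eq:volterra}, the continuous function $Q(t)=\sup_{s\leq t}(1+s)^\omega\|u(s)\|_p$ satisfies $Q\leq C\eps A+CQ^p$, with $C\geq1$ and $Q(0)\leq\eps A$. If $\eps A$ is small, then $Q\leq2C\eps A$ on $[0,T_\eps)$. Hence $T_\eps=\infty$.
\end{proof}

\section{Proof of the nonexistence results}\label{sec:nonexistence}

In this section the data are as in Theorem~\ref{thm:critical}, $0<\eps\leq1$, and constants may depend on $u_0,u_1$. We set
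\[ m_0=\int u_0\,dx,\qquad\mu_j=\int|x|^2|u_j|\,dx,\qquad D(t)=|m_0|t^{-\alpha}+\mu_0t^{-\alpha-\gamma}+\mu_1t^{-2\alpha}. \]
For $s>0$ and $x\in\R^n$, let $\varrho(s,x)=\max\{s,|x|^{2/\gamma}\}$, and let $\Omega_t=\{\varrho<t\}$. For $t<T_\eps$, define
\[ I(t)=\iint_{\Omega_t}|u|^p\,dx\,ds,\qquad Y(t)=\iint_{\Omega_t}\Bigl(\frac\varrho t\Bigr)^{\frac{p-1}2}|u|^p\,dx\,ds . \]
The function $I$ is nondecreasing, and Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_0^tY(\tau)\,\frac{d\tau}\tau\leq\frac2{p-1}\,I(t).
\end{equation}
A fractional derivative of a cut-off function does not vanish near $s=0$. The weight in $Y$ takes care of this. Indeed, if $|g(s,x)|\leq g_0(x)$, then H\"older's inequality and $\varrho\geq s$ give
\begin{equation}\label{eq:holder}
\iint_{\Omega_t}|ug|\,dx\,ds\leq Y(t)^{\frac1p}\Bigl(\int_0^t\Bigl(\frac ts\Bigr)^{\frac12}ds\Bigr)^{\frac1{p'}}\|g_0\|_{p'}=(2t)^{\frac1{p'}}Y(t)^{\frac1p}\|g_0\|_{p'} .
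\end{equation}

\subsection{The weak formulation}

\begin{lemma}\label{lem:weak}
Let $\ell\geq2$, $0<\tau<T_\eps$ and $\psi\in C_c^\infty(\{|x|<\tau^{\gamma/2}\})$. Set
\[ \eta(s)=\Bigl(1-\frac s\tau\Bigr)^\ell,\qquad\zeta(s)=\frac{\Gamma(\ell+1)}{\Gamma(\ell-\alpha)}\,\tau^{-\gamma}\Bigl(1-\frac s\tau\Bigr)^{\ell-\gamma},\qquad a_\ell=\frac{\Gamma(\ell+1)}{\Gamma(\ell+1-\alpha)} . \]
Then
\begin{equation}\label{eq:weak}
\int_0^\tau\eta\,\ip{|u|^p}{\psi}\,ds+\eps a_\ell\Bigl(\tau^{-\alpha}\ip{u_0}{\psi}+\frac{\tau^{1-\alpha}\ip{u_1}{\psi}}{\ell+1-\alpha}\Bigr)=\int_0^\tau\ip{u}{\zeta\psi-\eta\Delta\psi}\,ds .
\end{equation}
The modulus of the right-hand side is at most
\begin{equation}\label{eq:rhs}
C_\ell\,\tau^{\frac1{p'}}Y(\tau)^{\frac1p}\bigl(\tau^{-\gamma}\|\psi\|_{p'}+\|\Delta\psi\|_{p'}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The series defining $E_{\gamma,\nu}$ shows, on the Fourier side, that
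\[ S_\nu(t)\psi=\frac{t^{\nu-1}}{\Gamma(\nu)}\,\psi+J^\gamma\bigl[S_\nu(\cdot)\Delta\psi\bigr](t). \]
We pair \eqref{eq:mild} with $\psi$ and move the operators $S_\nu$, whose kernels are even and integrable, onto $\psi$. The previous identity and Fubini's theorem give
\[ \ip{u(t)}{\psi}=\eps\ip{u_0}{\psi}+\eps t\ip{u_1}{\psi}+J^\gamma\bigl[\ip{u}{\Delta\psi}+\ip{|u|^p}{\psi}\bigr](t). \]
Now multiply by $\zeta(t)$ and integrate over $(0,\tau)$. By the Beta integral,
\[ \frac1{\Gamma(\gamma)}\int_s^\tau(t-s)^{\gamma-1}\zeta(t)\,dt=\eta(s),\qquad\int_0^\tau\zeta\,dt=a_\ell\tau^{-\alpha},\qquad\int_0^\tau t\zeta\,dt=\frac{a_\ell\,\tau^{1-\alpha}}{\ell+1-\alpha}. \]
This proves \eqref{eq:weak}. The bound \eqref{eq:rhs} follows from \eqref{eq:holder}.
\end{proof}

\subsection{Estimates for $I$ from above and from below}

Fix an integer $\ell\geq2p'$, and $\chi\in C_c^\infty(\{|x|<1\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|x|\leq2^{-1/2}$. Let $\chi_\tau(x)=\chi(\tau^{-\gamma/2}x)$. Then
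\begin{equation}\label{eq:tail}
\int_{\{\chi_\tau\neq1\}}|u_j|\,dx\leq2\mu_j\tau^{-\gamma}.
\end{equation}

\begin{lemma}\label{lem:upper}
For $1\leq t<T_\eps/2$,
\begin{align}
I(t)&\lesssim t^{1-\sigma}+\eps D(t),\label{eq:U1}\\
I(t)&\lesssim t^{\frac{1-\sigma}{p'}}Y(2t)^{\frac1p}+\eps D(t).\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:weak} with $\tau=2t$ and $\psi=\chi_\tau^\ell$. Let $X$ be the first integral in \eqref{eq:weak}. Since $\eta\psi\geq2^{-\ell}$ on $\Omega_t$, we have $I(t)\leq2^\ell X$. By \eqref{eq:tail} and $\int u_1\,dx\geq0$,
\[ \ip{u_0}{\psi}\geq-|m_0|-2\mu_0\tau^{-\gamma},\qquad\ip{u_1}{\psi}\geq-2\mu_1\tau^{-\gamma}. \]
So the data term in \eqref{eq:weak} is at least $-C\eps D(t)$. Moreover,
\[ \tau^{-\gamma}\|\psi\|_{p'}+\|\Delta\psi\|_{p'}\lesssim\tau^{-\gamma+\frac{n\gamma}{2p'}}=\tau^{-\sigma/p'}, \]
and \eqref{eq:U2} follows from \eqref{eq:rhs}.

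The choice $\ell\geq2p'$ also gives $|\zeta\psi-\eta\Delta\psi|\lesssim\tau^{-\gamma}(\eta\psi)^{1/p}$. By H\"older's inequality,
\[ X\lesssim X^{\frac1p}\tau^{-\gamma}|\Omega_\tau|^{\frac1{p'}}+\eps D(t)\lesssim X^{\frac1p}\,t^{\frac{1-\sigma}{p'}}+\eps D(t). \]
Young's inequality yields \eqref{eq:U1}.
\end{proof}

The lower bound is the main new step. We choose the test function by duality, so that it detects the whole norm $H_{u_j}(t)$ and requires no sign.

\begin{lemma}\label{lem:lower}
There is $t_0\geq1$, independent of $\eps$, such that for $2t_0\leq t<T_\eps$,
\begin{equation}\label{eq:L}
\eps^pM(t)\lesssim I(t)+\int_{t_0}^ts^{k-1}I(s)^p\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq\tau<T_\eps$, and let $g\in C_c^\infty$ with $\|g\|_{p'}\leq1$. Set $\varphi=(\tau^{-\gamma}-\Delta)^{-1}g$ and $\psi=\chi_\tau\varphi$. By Lemma~\ref{lem:resolvent} and the identity $\Delta\varphi=\tau^{-\gamma}\varphi-g$,
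\[ \|\varphi\|_\infty\lesssim\tau^b,\qquad\|\varphi\|_{p'}\leq\tau^\gamma,\qquad\|\nabla\varphi\|_{p'}\lesssim\tau^{\gamma/2},\qquad\|\Delta\varphi\|_{p'}\leq2 . \]
Hence $\|\psi\|_\infty\lesssim\tau^b$ and $\tau^{-\gamma}\|\psi\|_{p'}+\|\Delta\psi\|_{p'}\lesssim1$.

We apply Lemma~\ref{lem:weak} twice, with $\ell$ and with $\ell+1$. Each time, the first integral in \eqref{eq:weak} is $O(\tau^bI(\tau))$, and the right-hand side is $O(\tau^{1/p'}Y(\tau)^{1/p})$. The two data terms are independent linear combinations, with fixed coefficients, of $\eps\tau^{-\alpha}\ip{u_0}{\psi}$ and $\eps\tau^{1-\alpha}\ip{u_1}{\psi}$. Solving for these two quantities and dividing by $\tau$, we get
\begin{equation}\label{eq:both}
\eps\tau^{-\gamma}|\ip{u_0}{\psi}|+\eps\tau^{-\alpha}|\ip{u_1}{\psi}|\lesssim\tau^{b-1}I(\tau)+\tau^{-\frac1p}Y(\tau)^{\frac1p},
\end{equation}
uniformly in $g$.

By duality, $\sup_g|\ip{u_j}{\varphi}|=H_{u_j}(\tau)$. By \eqref{eq:tail}, $|\ip{u_j}{\varphi-\psi}|\lesssim\mu_j\tau^{b-\gamma}$, which tends to zero as $\tau\to\infty$. On the other hand, $H_{u_j}(\tau)\geq H_{u_j}(1)/2>0$ unless $u_j=0$. So there is $t_0\geq1$ such that
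\[ \sup_g|\ip{u_j}{\psi}|\geq\tfrac12H_{u_j}(\tau),\qquad\tau\geq t_0,\quad j=0,1 . \]
Taking the supremum separately in the two terms of \eqref{eq:both}, we obtain
\[ \eps^p\Lambda(\tau)^p\lesssim\tau^{k-1}I(\tau)^p+\tau^{-1}Y(\tau),\qquad t_0\leq\tau<T_\eps . \]
Integrate over $(t_0,t)$ and use \eqref{eq:fubini}. Since $\Lambda>0$, we have $M(t)\lesssim M(t)-M(t_0)$ for $t\geq2t_0$, and \eqref{eq:L} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifespan}(ii)}

\begin{proposition}\label{prop:bound}
There is $C>0$ such that $\eps^p\cN(T)\leq C$ for all $\eps\in(0,1]$ and all finite $T$ with $16t_0\leq T\leq T_\eps$.
\end{proposition}

\begin{proof}
We distinguish three cases.

\smallskip
\emph{Case $\sigma<1$.} By \eqref{eq:U1}, $I(t)\lesssim t^{1-\sigma}$ for $1\leq t<T/2$. Since $k-1+p(1-\sigma)=-\sigma$, estimate \eqref{eq:L} gives
\[ \eps^pM(t)\lesssim t^{1-\sigma},\qquad2t_0\leq t<T/2 . \]
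This extends to $T/2\leq t\leq T$ by \eqref{eq:doubling}, and to $t<2t_0$ because $M(t)\lesssim t$ there. As $k<0$, the second factor in \eqref{eq:N} is at most $Ct^{\sigma-1}$, and we conclude.

\smallskip
\emph{Case $\sigma>1$.} Now $k>0$, so $\cN(T)\lesssim T^{\sigma-1}M(T)$. Let $a=(2t_0)^{\sigma-1}M(2t_0)$, and define $t_1\geq2t_0$ by
\[ \eps^p\,t_1^{\sigma-1}M(t_1)=a . \]
By \eqref{eq:doubling}, it suffices to prove that $T_\eps\leq2Kt_1$, with $K$ independent of $\eps$.

Lemma~\ref{lem:moments} shows that $\Lambda(t)\gtrsim|m_0|t^{b-\gamma}+\mu_0t^{-\gamma}+\mu_1t^{-\alpha}$ for $t\geq2$. Since $b<\gamma$, this gives $D(t)\lesssim t^{1-b}\Lambda(t)$. Therefore, by \eqref{eq:doubling},
\[ \eps D(t_1)\lesssim t_1^{1-b}\bigl(\eps^pM(t_1)/t_1\bigr)^{\frac1p}\lesssim t_1^{1-b-\sigma/p}=t_1^{1-\sigma}. \]
Suppose that $K\geq1$ and $T_\eps>2Kt_1$. As $D(Kt_1)\leq K^{-\alpha}D(t_1)$, estimate \eqref{eq:U1} gives
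\[ I(t_1)\leq I(Kt_1)\lesssim\kappa\,t_1^{1-\sigma},\qquad\kappa=K^{1-\sigma}+K^{-\alpha}. \]
By \eqref{eq:L} and the monotonicity of $I$,
\[ a\,t_1^{1-\sigma}=\eps^pM(t_1)\lesssim I(t_1)+t_1^kI(t_1)^p\lesssim(\kappa+\kappa^p)\,t_1^{1-\sigma}, \]
with constants independent of $K$. This is impossible for large $K$.

\smallskip
\emph{Case $\sigma=1$.} Now $k=0$, and \eqref{eq:U1} gives $I\leq C_0$ on $[1,T/2)$. Then \eqref{eq:L} at $t=2t_0$ shows that
\begin{equation}\label{eq:seed}
\eps^p\lesssim I(2t_0).
\end{equation}
By \eqref{eq:U2}, $I(s)^p\lesssim Y(2s)+\eps^ps^{-\alpha p}$ for $1\leq s<T/2$. We integrate with respect to $ds/s$ and use \eqref{eq:fubini} and \eqref{eq:seed}. Together with \eqref{eq:L}, this gives
\begin{equation}\label{eq:crit}
\int_1^tI(s)^p\,\frac{ds}s\leq C_1I(2t),\qquad\eps^pM(t)\lesssim I(2t),\qquad2t_0\leq t<T/2 .
\end{equation}

Fix $s_0\in[2t_0,T/2)$, and note that $I(s_0)>0$ by \eqref{eq:seed}. Define
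\[ s_{j+1}=2s_j\exp\bigl(2C_1I(s_j)^{1-p}\bigr), \]
stopping at the first index $N$ with $s_N\geq T/2$. If $j+1<N$, then \eqref{eq:crit} with $t=s_{j+1}/2$ gives
\[ C_1I(s_{j+1})\geq I(s_j)^p\log\frac{s_{j+1}}{2s_j}=2C_1I(s_j). \]
Thus $I(s_j)\geq2^jI(s_0)$ for $j<N$. Since $I(s_j)\leq C_0$, we also have $\log(s_{j+1}/s_j)\lesssim I(s_j)^{1-p}$ and $1\lesssim I(s_0)^{1-p}$. Summing a geometric series,
\[ \log\frac{4T}{s_0}\leq\log8+\sum_{j<N}\log\frac{s_{j+1}}{s_j}\lesssim I(s_0)^{1-p}. \]
With $s_0=2t$, the second inequality in \eqref{eq:crit} becomes
\begin{equation}\label{eq:final}
\eps^pM(t)\Bigl(\log\frac{2T}t\Bigr)^{\frac1{p-1}}\lesssim1,\qquad2t_0\leq t<T/4 .
\end{equation}
For $T/4\leq t\leq T$, the same bound follows from \eqref{eq:doubling} and \eqref{eq:final} at $T/8$. For $t<2t_0$, write $\log(2T/t)=\log(T/t_0)+\log(2t_0/t)$. The contribution of the first term is controlled by \eqref{eq:final} at $2t_0$, and that of the second by $M(t)\lesssim t$. Hence $\eps^p\cN(T)\lesssim1$.
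\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifespan}(ii)]
If $\cN$ is unbounded, Proposition~\ref{prop:bound} shows that $T_\eps<\infty$ for $\eps\leq1$. For $\eps>1$, apply this conclusion to the data $(\eps u_0,\eps u_1)$ with parameter $1$. Part (i) gives $\eps^p\cN(T_\eps)>\delta$, and also $T_\eps>16t_0$ for small $\eps$. We may then take $T=T_\eps$ in Proposition~\ref{prop:bound}.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical} and Corollary~\ref{cor:explicit}}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Theorem~\ref{thm:lifespan}, we have to decide when $\cN$ is bounded. If $p\leq\tilde p$, then $k\geq0$, and the choice $t=1$ in \eqref{eq:N} shows that $\cN$ is unbounded.

Let $p>\tilde p$, that is, $\sigma<1$. Then $\sup_T\cN(T)$ is a constant multiple of $\sup_tt^{\sigma-1}M(t)$. This is finite if and only if $\Lambda(t)\lesssim t^{-\sigma/p}$ for $t\geq1$: one implication follows from \eqref{eq:doubling}, the other by integration. The term $t^{-\gamma}H_{u_0}(t)\lesssim t^{b-\gamma}$ always obeys this bound, since $b+\sigma/p=\sigma<\gamma$. So the condition is
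\begin{equation}\label{eq:condition}
H_{u_1}(t)\lesssim t^{\alpha-\sigma/p},\qquad t\geq2 .
\end{equation}
It holds trivially if $u_1=0$. Otherwise we use Lemma~\ref{lem:moments}.
\begin{itemize}
\item If $\int u_1\,dx>0$, then \eqref{eq:condition} means $\sigma\leq\alpha$, that is, $p\geq\bar p$.
\item If $n=1$ and $\int u_1\,dx=0\neq\int xu_1\,dx$, then $p'>n$. So \eqref{eq:condition} means $\sigma\leq\alpha+\gamma/2$, that is, $p\geq2+1/\alpha$.
\item In the other cases $H_{u_1}\approx1$, because for $n\geq2$ the inequality $\sigma<1$ implies $p'<n/2+1/\gamma<n$. So \eqref{eq:condition} means $\sigma\leq\alpha p$, that is, $p\geq p^\sharp$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By Lemma~\ref{lem:moments}, for $t\geq2$ the datum $u_j$ contributes to $\Lambda(t)^p$ a term comparable to $t^{-\theta_j}$. The only exception is a factor $\log t$ for $j=0$, which occurs only with $\theta_0=p\gamma>1$. Hence $M(t)$ is comparable to $t^{1-\theta}$, $\log t$ or $1$, according as $\theta<1$, $\theta=1$ or $\theta>1$.

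It follows that $\cN$ is bounded if $\sigma<1$ and $\theta\geq\sigma$. In the five remaining cases, in the order listed, $\cN(T)$ is comparable for large $T$ to
\[ T^{\sigma-\theta},\qquad T^{\sigma-1}\log T,\qquad T^{\sigma-1},\qquad(\log T)^{\frac p{p-1}},\qquad(\log T)^{\frac1{p-1}} . \]
The upper bounds are read off from \eqref{eq:N}. For the lower bounds, take $t=T$ in the first three cases, $t=\sqrt T$ in the fourth and $t=2$ in the last. Since $T_\eps\to\infty$ as $\eps\to0$, it remains to solve $\eps^p\cN(T_\eps)\approx1$.
\end{proof}

\section{Concluding remarks}

\subsection{Data without a second moment}

When $u_1=0$ and $p\leq\tilde p$, blow-up holds for every nontrivial $u_0\in L^1\cap L^p$. Indeed, the proof of Lemma~\ref{lem:upper} works with $D(t)=\|u_0\|_1t^{-\alpha}$. Suppose that $T_\eps=\infty$. If $\sigma>1$, then \eqref{eq:U1} gives $I(t)\to0$. If $\sigma=1$, then $I$ is bounded, and \eqref{eq:U2} and \eqref{eq:fubini} give $\int_1^\infty I(s)^p\,ds/s<\infty$. In both cases the nondecreasing function $I$ vanishes, so $u_0=0$. Thus the range $p>\tilde p$ of \cite[Theorem 3]{DEP} cannot be enlarged for any nontrivial datum in the class considered there.

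\subsection{The range $p\geq1+2/(n-2)$}

For $n\geq3$, these powers lie above all the thresholds of Theorem~\ref{thm:critical}. Global existence for small data in $L^1\cap L^\infty$ in this range is the subject of \cite[Section 4.1]{DEP}.

\subsection{Velocities with negative mean}

The assumption $\int u_1\,dx\geq0$ enters our nonexistence proof only through Lemma~\ref{lem:upper}. If $\int u_1\,dx<0$, Theorem~\ref{thm:lifespan}(i) still gives global existence for $p\geq\bar p$, and $T_\eps\gtrsim\eps^{-1/(\sigma-\alpha)}$ for $p<\bar p$. We do not know whether small solutions blow up in the latter case. Since $|u|^p$ acts as an absorption on negative solutions, the answer may be different.

\begin{thebibliography}{99}

\bibitem{CQW1} C. Cort\'azar, F. Quir\'os, N. Wolanski, \emph{A heat equation with memory: large-time behavior}, arXiv:2005.02860.

\bibitem{CQW2} C. Cort\'azar, F. Quir\'os, N. Wolanski, \emph{A semilinear problem associated to the space-time fractional heat equation in $\R^N$}, arXiv:2405.18612.

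\bibitem{CCA} M. Costa, C. Cuevas, B. de Andrade, \emph{Fractional diffusion-wave equations with critical nonlinearities in Lebesgue spaces}, arXiv:2602.06461.

\bibitem{DA} M. D'Abbicco, \emph{Critical exponents for differential inequalities with Riemann-Liouville and Caputo fractional derivatives}, in: New Tools for Nonlinear PDEs and Application, Trends in Mathematics, Birkh\"auser, 2019.

\bibitem{DEP} M. D'Abbicco, M. R. Ebert, T. H. Picon, \emph{The critical exponent(s) for the semilinear fractional diffusive equation}, J. Fourier Anal. Appl. 25 (2019), 696--731. Numbering refers to arXiv:1709.03285.

\bibitem{FM} A. Z. Fino, M. Majdoub, \emph{On the critical exponent for a time-space fractional reaction-diffusion equation with a slowly varying time-dependent source}, arXiv:2611.24340.

\bibitem{FG} K. Fujiwara, V. Georgiev, \emph{Lifespan estimates for 1d damped wave equation with zero moment initial data}, arXiv:2308.11113.

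\bibitem{IS} M. Ikeda, M. Sobajima, \emph{Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method}, Nonlinear Anal. 182 (2019), 57--74.

\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations 267 (2019), 5165--5201.

\bibitem{KST} A. A. Kilbas, H. M. Srivastava, J. J. Trujillo, \emph{Theory and Applications of Fractional Differential Equations}, Elsevier, 2006.

\bibitem{KLT} M. Kirane, Y. Laskri, N.-e. Tatar, \emph{Critical exponents of Fujita type for certain evolution equations and systems with spatio-temporal fractional derivatives}, J. Math. Anal. Appl. 312 (2005), 488--501.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

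\bibitem{Mu} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. 44 (1972), 31--38.

\bibitem{To} B. T. Torebek, \emph{New sharp lifespan estimates for a semilinear heat equation with zero-mass sign-changing initial data}, arXiv:2609.17318.

\bibitem{YZ} B. T. Yordanov, Q. S. Zhang, \emph{Finite time blow up for critical wave equations in high dimensions}, J. Funct. Anal. 231 (2006), 361--374.

\bibitem{Zh} Q. Zhang, \emph{On the critical exponents for a fractional diffusion-wave equation with a nonlinear memory term in a bounded domain}, arXiv:2211.00308.

\bibitem{ZL} Q. Zhang, Y. Li, \emph{Global well-posedness and blow-up solutions of the Cauchy problem for a time-fractional superdiffusion equation}, J. Evol. Equ. 19 (2019), 271--303.

\bibitem{ZS} Q.-G. Zhang, H.-R. Sun, \emph{The blow-up and global existence of solutions of Cauchy problems for a time fractional diffusion equation}, Topol. Methods Nonlinear Anal. 46 (2015), 69--92.

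\end{thebibliography}

\end{document}
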